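\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bi}{\mathbf i}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{inv}{Hochman's inverse theorem}

\begin{document}

\title{Sharp estimates for stable dimensions of basic sets with overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a non-invertible map which is hyperbolic on a saddle basic set and conformal on stable manifolds. Mihailescu and Stratmann bounded the stable dimension from above by means of continuous minorants of the preimage counting function $\Delta$. We show that at a generic point the stable dimension equals a number $t_F$ defined through folding entropy. If $t_F<1$, then $t_F$ is the zero of the pressure function formed with $\Delta$ itself. For $\mathcal C^k$ maps of surfaces, and in several other cases, the stable upper box dimension is at most $(1+\kappa/k)t_F$ at every point, where $\kappa$ compares the rates of contraction and expansion. So for $\mathcal C^\infty$ surface maps, and for a large class of holomorphic maps, all stable slices have dimension $t_F$. Examples show that the factor $1+\kappa/k$ is optimal for every finite $k\ge2$.
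\end{abstract}

\maketitle

\textbf{Mathematics Subject Classification:} 37D35, 37C45, 37D20, 28A80.

\textbf{Keywords:} Hyperbolic endomorphisms; stable dimension; folding entropy; overlaps; inverse theorems for entropy.

\section{Introduction and statement of results.}

Let $f:M\to M$ be a $\mathcal C^2$ map of a Riemannian manifold. Let $\Lambda$ be a \emph{basic set}: it is compact, $f(\Lambda)=\Lambda$, the map $f|_\Lambda$ is transitive, and $\Lambda=\bigcap_{n\in\mathbb Z}f^n(U)$ for a neighbourhood $U$. We write $\hat\Lambda$ for the space of prehistories $\hat x=(x_0,x_{-1},\dots)$ in $\Lambda$, and $\hat f$ for the lift of $f$. As in \cite{MS}, we call $f$ \emph{c-hyperbolic} on $\Lambda$ if there is a hyperbolic splitting $E^s_x\oplus E^u_{\hat x}$ over $\hat\Lambda$, if $f$ is conformal on local stable manifolds, and if $\Lambda$ contains no critical point. Both bundles are assumed to be non-zero. For a small fixed $r>0$ put
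\[
W(x):=W^s_r(x)\cap\Lambda,\qquad \delta^s(x):=\dim_HW(x),\qquad \beta^s(x):=\overline{\dim}_BW(x).
\]
The \emph{preimage counting function} $\Delta(x):=\mathrm{Card}(f^{-1}(x)\cap\Lambda)$ is bounded and upper semi-continuous, but in general it is not continuous.

Let $\Phi^s:=\log|Df_s|$, where $Df_s=Df|_{E^s}$. For an invariant probability measure $\mu$ on $\Lambda$, let $h_\mu$ be its entropy and $\chi_\mu:=-\int\Phi^s\,d\mu$. Let $F_\mu:=H_\mu(\epsilon\,|\,f^{-1}\epsilon)$ be Ruelle's \emph{folding entropy} \cite{Ru96}, where $\epsilon$ is the partition into points. For a Borel function $\omega$ with $\log\omega$ bounded, define
\[
t_\omega:=\sup_\mu\frac{h_\mu-\int\log\omega\,d\mu}{\chi_\mu},\qquad\qquad
t_F:=\sup_\mu\frac{h_\mu-F_\mu}{\chi_\mu}.
\]
Thus $t_\omega$ is the zero of $t\mapsto P(t\Phi^s-\log\omega)$, with the pressure defined variationally if $\omega$ is discontinuous.

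The main theorem of Mihailescu and Stratmann \cite{MS} states that $\delta^s\le t_\omega$ for every \emph{continuous} $\omega\le\Delta$. Mihailescu and Urba\'nski \cite{MU10} had proved that $\delta^s\ge t_\eta$ for every continuous $\eta\ge\Delta$, which amounts to $\delta^s\ge t_\Delta$. The best conceivable form of these results is the formula $\delta^s\equiv t_\Delta$. We shall see that its validity depends on the smoothness of $f$.

Let $\kappa$ be the infimum of those $\kappa'$ for which
\[
\|(Df^n|_{E^u_{\hat x}})^{-1}\|^{\kappa'}\le C\,|Df^n_s(x_0)|
\]
holds for some $C$ and all $\hat x$ and $n$.

\begin{thm}\label{T1}
Let $f$ be a $\mathcal C^2$ map which is c-hyperbolic on a basic set $\Lambda$.
\begin{itemize}
\item[(a)] For all $x\in\Lambda$ we have $t_F\le\delta^s(x)\le\beta^s(x)\le(1+\kappa)t_F$. Moreover, $\delta^s=t_F$ on a dense $G_\delta$ subset of $\Lambda$.
\item[(b)] We have $t_\Delta\le t_F$, with equality if $t_F<1$.
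\end{itemize}
\end{thm}

In particular $t_F=\min\delta^s$. So $t_F$ is at most each of the bounds $t_\omega$ of \cite{MS}, and $t_F<1$ means that $\delta^s(x)<1$ for at least one $x$. Our main result shows that smoothness controls the exceptional points.

\begin{thm}\label{T2}
In the setting of Theorem \ref{T1}, assume one of the following.
\begin{itemize}
\item[(i)] $f$ is $\mathcal C^k$ with $k\in\{2,3,\dots,\infty\}$, $\dim E^u=1$, and either $\dim E^s=1$ or $t_F<1$.
\item[(ii)] $f$ is a holomorphic map of a complex surface, $k=\infty$, and either $t_F<1$ or some periodic point in $\Lambda$ has a non-real stable multiplier.
\end{itemize}
Then
\[
t_F\le\delta^s(x)\le\beta^s(x)\le\Big(1+\frac\kappa k\Big)\,t_F\qquad\text{for all }x\in\Lambda .
\]
\end{thm}

Condition (i) covers every saddle basic set without critical points of a $\mathcal C^k$ surface map. No separation, transversality or genericity is assumed.

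\begin{cor}\label{C1}
If $k=\infty$ in Theorem \ref{T2}, then every slice $W(x)$ has Hausdorff and box dimension $t_F$. If moreover $\delta^s(x)<1$ for some $x$, then $\delta^s\equiv t_\Delta$. In that case $\delta^s\le t_\omega$ holds for all Borel $\omega\le\Delta$, with equality for $\omega=\Delta$.
\end{cor}

For finite $k$ the constant in Theorem \ref{T2} cannot be lowered.

\begin{pro}\label{P1}
Let $k\ge2$ be an integer and let $\kappa,\vp>0$. There is a $\mathcal C^k$ map of $\R^2$ which is c-hyperbolic on a basic set $\Lambda$, with this value of $\kappa$ and with $0<t_\Delta=t_F<1$, such that
\[
\delta^s(x)>\Big(1+\frac\kappa k-\vp\Big)\beta^s(y)\qquad\text{for some }x,y\in\Lambda .
\]
\end{pro}

Hence in finite smoothness the formula $\delta^s\equiv t_\Delta$ is false, and the continuity of $\omega$ cannot be dropped from the theorem of \cite{MS}. The example also shows that $\beta^s$ need not be constant, contrary to Proposition 2(b) in the arXiv version of \cite{MS}. Corollary \ref{C1} recovers that assertion under its stronger hypotheses.

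We leave two questions open. We do not know whether $t_\Delta=t_F$ when $t_F\ge1$. Nor do we know whether $\delta^s\equiv t_F$ for the $\mathcal C^\infty$ maps not covered by (i) or (ii).

Let us compare these results with earlier work. For surface diffeomorphisms $F_\mu=0$, and $\delta^s\equiv t_F$ is the formula of McCluskey and Manning \cite{MM}. For endomorphisms, exact formulae were known when $\Delta$ is constant or locally constant \cite{MU08,MS}, and \cite{MU08} also gives estimates by inverse pressure. For conformal iterated function systems, where there is only one slice, the variational formula is due to Feng and Hu \cite{FH}. Extracting separated subsystems, as we do in Section 2, is a familiar device in that setting. The difficulty here is that pieces which are disjoint in one slice may meet in another. For individual measures, $h_\mu-F_\mu$ appears in Shu's dimension theory \cite{Shu} and is the inverse entropy of Mihailescu and Munteanu \cite{MMu}.

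The proof of Theorem \ref{T2} rests on Hochman's inverse theorem \cite{H2}. The route from finite order transversality to exponential separation, and from there to entropy growth, is also his \cite{H1}; see \cite{BHR} for linearisation arguments of the kind we use. Ren \cite{Re1,Re2} applied these methods to analytic skew products $(bx,\gamma y+\phi(x))$, using irrational rotations when $\gamma$ is complex. Li, Pan, Tong and Xu \cite{LPTX}, building on Wu \cite{Wu}, applied related methods to non-linear surface repellers. A loss of order $1/k$ caused by polynomial approximation goes back to Yomdin \cite{Y}.

\section{Proof of Theorem \ref{T1}.}

We embed a neighbourhood of $\Lambda$ smoothly in some $\R^N$ and measure distances there. We take $W^s_r(x)=\{y:|f^ny-f^nx|\le r\text{ for all }n\ge0\}$. Let $\cN(E,\rho)$ be the largest cardinality of a $\rho$-separated subset of $E$. Logarithms and exponentials are to base $2$. The letters $C,c>0$ and $\theta\in(0,1)$ denote constants, and $\asymp$ means equality up to a bounded factor.

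We use the standard theory of hyperbolic endomorphisms \cite{Ru89,QXZ}. By conformality, the second derivative of $f^n$ along a local stable manifold is $O(|Df_s^n|)$. This gives the usual distortion estimates. For $x\in\Lambda$ and $y,z\in W^s_{2r}(x)$,
\begin{gather}
|f^ny-f^nz|\asymp|Df^n_s(x)|\,|y-z|,\label{D1}\\
f^nW^s_r(x)\supset W^s_{2r}(f^nx)\cap B\big(f^nx,\,c|Df^n_s(x)|\big),\label{D2}\\
f^ny-f^nx=Df^n_s(x)P_x(y-x)+O\big(|Df^n_s(x)|\,|y-x|^2\big),\label{D3}
\end{gather}
where $P_x$ is the orthogonal projection onto $E^s_x$.

The system $(\hat\Lambda,\hat f)$ is a transitive Smale space. Fix a Markov partition of sufficiently small diameter \cite[Chapter 7]{Ru78}. It gives an irreducible subshift of finite type $(\Sigma,\sigma)$ and a H\"older, bounded-to-one factor map $\hat\pi:\Sigma\to\hat\Lambda$. Let $\pi:\Sigma\to\Lambda$ be the induced map. We write $\bi=p.\xi$, where $p$ is the \emph{past} and $\xi=\bi_0\bi_1\ldots\in\Sigma^+$ is the \emph{future}. All words and concatenations are understood to be admissible. Put
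\[
K_\xi:=\{\pi(p.\xi):p\text{ a past}\},\qquad K_\xi(w):=f^{|w|}K_{w\xi}\subset K_\xi .
\]
Let $\lambda(w)$ be the maximum of $|Df_s^{|w|}|$ over all the sets $K_{w\xi}$. These derivatives are all comparable to $\lambda(w)$. Also $\lambda(uv)\asymp\lambda(u)\lambda(v)$ and $C^{-|w|}\le\lambda(w)\le C\theta^{|w|}$. To \emph{stop a past at $\rho$} means to take its shortest suffix $w$ with $\lambda(w)\le\rho$; then $\lambda(w)\asymp\rho$. We need four properties of the coding.

\begin{itemize}
\item[(C1)] $W(x)$ contains some $K_\xi$, and some iterate $f^nW(x)$ is covered by finitely many sets $K_\xi$.
\item[(C2)] Let $O\subset\Lambda$ be open and non-empty. For each $\xi$ there are $y\in O$ and $n\le n(O)$ such that $\hat f^n\hat z$ has a coding with future $\xi$ whenever $z_0\in W(y)$. In particular $f^nW(y)\subset K_\xi$.
\item[(C3)] There is $\vp_0>0$ such that, for all $z\in M$ and all $n$, at most $C$ words $\bi_0\dots\bi_{n-1}$ arise from sequences $\bi$ with $|f^j\pi\bi-f^jz|\le\vp_0$ for $0\le j<n$.
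\item[(C4)] For small $\rho$ there are $\cN(K_\xi,\rho)$ words $w$ with $\lambda(w)\asymp\rho$ whose sets $K_\xi(w)$ are mutually at least $\rho/2$ apart.
\end{itemize}

Indeed, the $K_\xi$ are the projections of the stable fibres of the rectangles. For large $n$, the set $\hat f^n\{\hat z:z_0\in W(y)\}$ is a uniformly small subset of one local stable set. This gives (C1). For (C2), take $y=\pi\bi$, where $\bi$ visits in turn a cylinder mapped into $O$, a cylinder mapped into the interior of a rectangle, and the future $\xi$. If two of the words in (C3) had the same first and last letters, we could interchange them at infinitely many places of a sequence. By expansiveness its image under $\hat\pi$ would not change, which is impossible. For (C4), code the points of a separated set and stop their pasts at $c\rho$.

\begin{lem}\label{L1}
If $0<t<t_F$, then each $K_\xi$ carries a probability measure $m_\xi$ with $m_\xi(B(z,\rho))\le C\rho^t$ for all $z$ and $\rho$.
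\end{lem}

\begin{proof}
Choose $\mu$ with $h_\mu-F_\mu>t\chi_\mu$. Partition $\Lambda$ into finitely many small Borel sets $P_i$. Take Lipschitz functions $\varphi_i:M\to[0,1]$ such that $\varphi_i=1$ on $P_i$ and $f$ is injective on the support of $\varphi_i$. We have $F_\mu=-\sum_i\int_{P_i}\log q_i\circ f\,d\mu$, where $q_i(x)$ is the conditional probability of $P_i$ on $f^{-1}(x)$.

Mix the probability vector $(q_i)$ with a small multiple of the uniform one. Then approximate it in $L^1(\mu)$ by a Lipschitz probability vector $(\tilde q_i)$ on $M$ with the same positive lower bound. The function $g:=\sum_i\varphi_i\cdot\tilde q_i\circ f$ is Lipschitz and positive near $\Lambda$, and
\begin{equation}\label{g}
\sum_{y\in f^{-1}(z)}g(y)\le1\qquad\text{for all }z\in M .
\end{equation}
Also $-\int\log g\,d\mu$ exceeds $F_\mu$ by as little as we like. So we may assume that $P(t'\Phi^s+\log g)=0$ for some $t'>t$.

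Take the Gibbs measure of this potential on $\Sigma$ \cite{Bo} and condition it on $\bi_0=\xi_0$. Let $m_\xi$ be the resulting law of $\pi(p.\xi)$. The probability that $p$ ends in $w$ is at most $C\lambda(w)^{t'}\prod_{j<|w|}g(f^jx)$, for any $x\in K_{w\xi}$.

Let $z\in K_\xi$, and stop all pasts at $L\rho$, where $L$ is a large constant. Suppose that a stopped word $w$ has length $n$ and that $f^nx\in B(z,\rho)$ for some $x\in K_{w\xi}$. By \eqref{D1} and \eqref{D2} there is $y\in f^{-n}(z)$ with $|f^jy-f^jx|\le C\theta^j/L\le\vp_0$. Hence $w$ has probability at most $C\rho^{t'}\prod_{j<n}g(f^jy)$. By (C3) and \eqref{g}, such words of length $n$ have total probability $O(\rho^{t'})$. Only $O(\log(1/\rho))$ lengths occur, and the lemma follows.
\end{proof}

The next lemma produces invariant measures from families of words which depend on the slice. A set of words is \emph{suffix-free} if none is a suffix of another. This holds whenever the sets $K_\xi(w)$ are disjoint.

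\begin{lem}\label{L2}
Let $\vartheta\ge0$, let $\psi$ be bounded and lower semi-continuous on $\Lambda$, and put $\psi_\xi(w):=\min_{K_{w\xi}}\exp\sum_{j<|w|}\psi\circ f^j$. Suppose that for each $\xi$ there are a finite suffix-free set $\cW_\xi$ of non-empty words and weights $g_\xi(w)>0$ such that
\begin{equation}\label{fam}
\sum_{w\in\cW_\xi:\ z\in K_\xi(w)}g_\xi(w)\le1\ \text{ for all }z,
\qquad\sum_{w\in\cW_\xi}g_\xi(w)^\vartheta\psi_\xi(w)>1 .
\end{equation}
Then $h_\mu-\vartheta F_\mu+\int\psi\,d\mu\ge0$ for some invariant measure $\mu$.
\end{lem}

\begin{proof}
The compact sets $K_{w\xi}$ depend continuously on $\xi$, and $\psi$ is an increasing limit of continuous functions. So \eqref{fam} persists, with the same words and weights, for nearby $\xi$ and a continuous minorant of $\psi$. By compactness we may assume that $\psi$ is continuous and that the words and weights are locally constant in $\xi$.

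A \emph{marked sequence} is an $\bi\in\Sigma$ together with a set of \emph{cuts} in $\mathbb Z$, unbounded in both directions. We require that $\bi_n\dots\bi_{n'-1}\in\cW_{\bi_{n'}\bi_{n'+1}\dots}$ for consecutive cuts $n<n'$. The marked sequences form a subshift $\mathcal Y$. It is non-empty by compactness, since every future can be extended to the left indefinitely. A cut determines all earlier cuts, and the gaps are bounded. Hence $\mathcal Y\to\hat\Lambda$ is bounded-to-one and preserves entropy.

On $\mathcal Y$, let $G$ be the logarithm of the weight of the word starting at $0$ if $0$ is a cut, and let $G=0$ otherwise. Fix the future at a cut of some marked sequence, and prefix $j$ words to it successively in all allowed ways. The resulting words are distinct, occur in $\mathcal Y$, and have lengths in $[j,Cj]$. By \eqref{fam}, their total weight for the potential $\psi\circ\pi+\vartheta G$ is at least $1$. So this potential has non-negative pressure. Let $\nu$ be an equilibrium state and let $\mu$ be its image on $\Lambda$. It remains to show that $F_\mu\le-\int G\,d\nu$.

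Let $R_n$ record the future, the first cut $n_+\ge0$, and the list of words between the last cut $\le-n$ and $n_+$. Give $R_n$ the product of the weights of these words, which is $\exp(\sum_{j=1}^nG\circ\sigma^{-j}+O(1))$. Fix $x=\pi\bi$. By (C3) there are boundedly many choices of the future and of $n_+$. Since $f^{|w|}$ is injective on $K_{w\xi}$, the point at a cut and the preceding word determine the point at the preceding cut. So the first inequality in \eqref{fam}, applied repeatedly, shows that the values of $R_n$ compatible with $x$ have bounded total weight. Jensen's inequality gives
\[
H_\nu(R_n\,|\,\pi\bi)\le-n\int G\,d\nu+O(1).
\]
Finally, $x$ and $R_n$ determine $\pi\sigma^{-n}\bi$. Hence the left side is at least $H_\mu(\epsilon\,|\,f^{-n}\epsilon)=nF_\mu$.
\end{proof}

\begin{lem}\label{L3}
Let $t>t_F$ and let $\Xi\subset\Sigma^+$ be a cylinder. For every small $\rho$ there is $\xi\in\Xi$ with $\cN(K_\xi,\rho)\le\rho^{-t}$.
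\end{lem}

\begin{proof}
Each $K_\xi$ contains a uniformly bi-Lipschitz image of some $K_{\xi'}$ with $\xi'\in\Xi$. So it suffices to treat $\Xi=\Sigma^+$. Let $t_F<t'<t$. If the claim failed for a small $\rho$, then the words in (C4) would satisfy \eqref{fam} with $g=1$, $\vartheta=1$ and $\psi=t'\Phi^s$. Lemma \ref{L2} would give $t_F\ge t'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
Lemma \ref{L1} and (C1) give $\delta^s\ge t_F$. Let $O_j$ be the set of $x$ such that, for some $\rho<1/j$, the set $W(x)$ is covered by at most $\rho^{-t_F-1/j}$ open balls of radius $\rho$. The map $x\mapsto W(x)$ has closed graph, so $O_j$ is open. It is dense by Lemma \ref{L3} and (C2). On $\bigcap_jO_j$ we have $\delta^s\le t_F$.

For the upper bound we use a construction which depends on an integer $k\ge1$. Fix $\kappa'>\kappa$, a future $\xi^*$, and $0<\beta<\overline{\dim}_BK_{\xi^*}$. For suitable arbitrarily small $\rho$, (C4) gives $J\ge\rho^{-\beta}$ words $w_j$ with $\lambda(w_j)\asymp\rho$, such that the sets $K_{\xi^*}(w_j)$ are $\rho/2$ apart. Let $u_*$ be a prefix of $\xi^*$ with $\lambda(u_*)\asymp\rho^{\kappa'/k}$, and let $\Xi\subset\Sigma^+$ be its cylinder. Since $\kappa'>\kappa$, backward contraction along unstable manifolds gives
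\begin{equation}\label{small}
|\pi(p.\xi)-\pi(p.\xi^*)|=o(\rho^{1/k})\quad\text{as }\rho\to0,\text{ uniformly in $p$ and }\xi\in\Xi .
\end{equation}
Form the \emph{blocks} $a_j:=u_*e_jw_j$, with connecting words $e_j$ whose lengths are bounded independently of $\rho$. The set $\cA$ of blocks is suffix-free, and blocks can be concatenated freely. For $v\in\cA^n$ we have
\[
\lambda(v)\ge2^{-\chi_*n},\qquad\text{where }\chi_*:=(1+\kappa'/k)\log(1/\rho)+C .
\]
Suppose that for these small $\rho$ we can prove
\begin{equation}\label{goal}
\log J\le t_F\,\chi_* .
\end{equation}
Letting $\rho\to0$ gives $\beta\le(1+\kappa'/k)t_F$. By (C1), it follows that $\beta^s\le(1+\kappa/k)t_F$ on $\Lambda$.

Now take $k=1$. By \eqref{small}, the sets $K_\xi(a_j)$ are $\rho/4$ apart for every $\xi\in\Xi$. By \eqref{D1}, the $J^n$ sets $K_\xi(v)$, $v\in\cA^n$, are then $c\rho2^{-\chi_*n}$ apart. So \eqref{goal} follows from Lemma \ref{L3}.
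\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Since $F_\mu\le\int\log\Delta\,d\mu$, we have $t_\Delta\le t_F$. Suppose that $t_F<b'<b<1$, and let $t<t'<t_F$. We shall verify \eqref{fam} for
\[
\psi=t\Phi^s-(1-\vartheta)\log\Delta .
\]
Here $\vartheta\in(0,1)$ is independent of $t$, and so close to $1$ that $\psi_\xi(w)\ge\lambda(w)^{b'}$ for all long words. Lemma \ref{L2} then yields $\vartheta t_F+(1-\vartheta)t_\Delta\ge t$. Letting $t\to t_F$ finishes the proof.

Fix $\xi$, and take $y$ and $n$ from (C2) with $O=\Lambda$. If $\beta^s(y)\ge b$, then $\overline{\dim}_BK_\xi>b'$, and (C4) gives \eqref{fam} with $g=1$. So assume that $\beta^s(y)<b$.

\emph{Step 1: isolated clusters.} Choose $r_1>0$ with $W^s_{2r}(y)\cap B(y,3r_1)\subset W^s_r(y)$. For a small $\vp>0$ let $R_j=R_0^{(1+\vp)^j}$, with $\sum_jR_j<r_1$. Put
\[
E_j:=W(y)\cap B(y,r_1+R_0+\dots+R_{j-1}),\qquad N_j:=\cN(E_j,R_j).
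\]
Since $\beta^s(y)<b$, we have $N_{j+1}\le(R_j/R_{j+1})^bN_j$ for infinitely many $j$. Fix a large such $j$ and write $R=R_j$. As $E_0$ contains a set $K_\zeta(v)$, Lemma \ref{L1} gives $N_j\ge2R^{-t'}$; for $t'<0$ this is trivial.

Take an $R$-separated set of $N_j$ points $q\in E_j$. The \emph{cluster} $Q(q)$ is the set of points joined to $q$ by chains in $W(y)$ with steps at most $R^{1+\vp}$. If $Q(q)\not\subset B(q,R/3)$, then this ball contains $cR^{-\vp}$ points of $E_{j+1}$ which are $R^{1+\vp}$-separated. This can happen for at most $CR^\vp N_{j+1}\le CR^{(1-b)\vp}N_j\le N_j/2$ points $q$. We keep the other clusters. They are disjoint, and there are at least $R^{-t'}$ of them.

\emph{Step 2: a tree for each cluster.} Let $Q=Q(q)$ and let $\hat z\in\hat\Lambda$ with $z_0\in Q$. Let $\ell=\ell(\hat z)$ be maximal such that $|Df^i_s(z_{-i})|\ge R^{1-\vp}$ for all $i\le\ell$. By \eqref{D1} and \eqref{D2}, $q$ has a backward orbit $(q,q_{-1},\dots,q_{-\ell})$ in $M$ with $|q_{-i}-z_{-i}|\le CR^\vp$. We call it the \emph{path} of $\hat z$. Since $f$ is injective on balls of a fixed radius centred in $\Lambda$, two paths coincide for as long as they stay close. The initial segments of all paths form a finite rooted tree.

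For each leaf choose some $\hat z$ with that path, and let $d_i$ be the number of children of its vertex at depth $i$. The numbers $\prod_{i<\ell}d_i^{-1}$ add up to $1$ over the leaves. By (C2), $\hat f^n\hat z=\hat\pi(p.\xi)$ for some $p$. Stop $p$ at $R^{1+2\vp}$ to obtain a word $w$, and put $g_\xi(w):=\prod_{i<\ell}d_i^{-1}$. For small $R$ we have
\begin{equation}\label{len}
\ell+n\le|w|\le\ell+C\vp\log(1/R),
\end{equation}
with $C$ independent of $\vp$. Let $\cW_\xi$ consist of these words, for all leaves of all the clusters we kept.

\emph{Step 3: verification.} Let $p'$ be any past ending in $w$, and put $\hat z':=\hat f^{-n}\hat\pi(p'.\xi)$. Then $|z'_0-z_0|\le CR^{1+2\vp}$. So $z_0'\in W(y)$ by the choice of $r_1$, and hence $z_0'\in Q$. For $i\le\ell$ we have
\[
|z'_{-i}-z_{-i}|\le CR^{3\vp},\qquad |Df_s^i(z'_{-i})|\asymp|Df^i_s(z_{-i})| .
\]
Thus the paths of $\hat z$ and $\hat z'$ agree as long as both are defined. It follows that different leaves give different words and that $\cW_\xi$ is suffix-free. Also $K_\xi(w)\subset f^nQ$, which gives the first inequality in \eqref{fam}.

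Let $i\le\ell-C$, with $C$ large. Each preimage of $z'_{-i}$ in $\Lambda$ continues $(z_0',\dots,z'_{-i})$ to a prehistory whose path has length greater than $i$. Different preimages are a definite distance apart, so they give different children of the vertex at depth $i$. Hence $\Delta(z'_{-i})\le d_i$. At the remaining times we use $\Delta\le\max\Delta$. By \eqref{len},
\[
g_\xi(w)^\vartheta\psi_\xi(w)\ge R^{t+C\vp}g_\xi(w).
\]
The sum over $\cW_\xi$ is therefore at least $R^{t-t'+C\vp}$, which exceeds $1$ if $\vp$ is small.
\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}.}

It suffices to prove \eqref{goal} for finite $k\ge2$, since for $k=\infty$ we can then let $k\to\infty$. If $t_F=\dim_\R E^s$, there is nothing to prove. So we assume that either $t_F<1$, or we are in the \emph{rotation case}: $f$ is holomorphic, $t_F<2$, and some stable multiplier is not real.

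For $k\ge2$ the cylinder $\Xi$ is too large for the sets $K_\xi(a_j)$ to remain disjoint. We show that they can meet only to finite order, and that such overlaps cannot bring the dimension below the level required by \eqref{goal}.

Let $\cA^*$ and $\Omega$ be the sets of finite and left-infinite concatenations of blocks, and fix $p^0\in\Omega$. Choose frames $\iota(\bi):\R^d\to E^s_{\pi\bi}$ which are isometric for the Riemannian metric and H\"older in $\bi$. Then $A(\bi):=\iota(\sigma\bi)^{-1}Df\,\iota(\bi)$ is a similarity. For $v\in\cA^*$, $\xi\in\Xi$ and $\bi=p^0.v\xi$, put
\[
A(v,\xi):=A(\sigma^{|v|-1}\bi)\cdots A(\bi),\qquad B(v,\xi):=\iota(p^0v.\xi)A(v,\xi).
\]
In a product of similarities the relative errors add. So changing letters at distance at least $P$ from the range of such a product changes it by a relative error $O(\theta^P)$.

In the rotation case we use a Hermitian metric and complex frames, so that $A$ is complex valued. We also choose the blocks more carefully. We may assume that the non-real multiplier belongs to a periodic sequence $\dots www\dots$ of $\Sigma$. Indeed, consider periodic orbits which follow the given one $n$ or $n+1$ times and then make a fixed excursion through the interior of a rectangle. They have unique codings, and the quotient of their multipliers tends to the given multiplier.

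Fix a large $P$, independent of $\rho$. For small $\rho$ we have $|u_*|\ge P$, and we may assume that $w_1$ and $w_2$ share their last $P$ letters. Let $e_2$ contain $w^P$ or $w^{P+1}$. Up to a relative error $O(\theta^{P/2})$, the quotient
\begin{equation}\label{rot}
A(ua_2v,\xi)/A(ua_1v,\xi)\qquad(u,v\in\cA^*,\ \xi\in\Xi)
\end{equation}
does not depend on the letters surrounding $a_1$ and $a_2$. Up to the same error, the two choices of $e_2$ give quotients which differ by the multiplier. So for one choice, \eqref{rot} always makes an angle at least $c_0$ with the real axis, where $c_0>0$ is independent of $P$. We make this choice.

\begin{lem}\label{L4}
Let $\rho$ be small enough. For all sufficiently small $\eta$ and all $p,p'\in\Omega$ ending in different blocks, the set $\{\xi\in\Xi:|\pi(p.\xi)-\pi(p'.\xi)|\le\eta\}$ is covered by $C$ cylinders of length at least $c\log(1/\eta)$.
\end{lem}

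\begin{proof}
Take a chart around $K_{\xi^*}$, holomorphic in case (ii), in which the local stable manifolds are nearly vertical. The points $\pi(p.\xi)$, $\xi\in\Xi$, lie on one local unstable manifold, and the points $\pi(p'.\xi)$ lie on another. These manifolds are graphs of functions of one real (or complex) variable. Their $\mathcal C^k$ norms are bounded independently of $\rho$, $p$ and $p'$. Let $D$ be the difference of the two functions, and let $x(\xi)$ be the horizontal coordinate of $\pi(p.\xi)$. Since $\pi(p.\xi)$ and $\pi(p'.\xi)$ lie on one stable manifold,
\[
|D(x(\xi))|\asymp|\pi(p.\xi)-\pi(p'.\xi)| .
\]
In particular $|D(x(\xi^*))|\ge c\rho$. By \eqref{small}, all $x(\xi)$ lie in an interval (or disc) of radius $o(\rho^{1/k})$.

Suppose that $|D|\le C\eta$ at $k$ of these points which are mutually $\eta^{1/k}$ apart. Lagrange interpolation at these nodes, with the usual remainder estimate, gives
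\[
c\rho\le|D(x(\xi^*))|\le C\eta\cdot\eta^{-(k-1)/k}+o(\rho).
\]
This is false if $\rho$ is small and then $\eta$ is small. So the points $\pi(p.\xi)$ in question lie in at most $k-1$ balls of radius $C\eta^{1/k}$. Orbits starting in one such ball stay $\vp_0$-close for $c\log(1/\eta)$ steps, and (C3) applies.
\end{proof}

From now on $\rho$ and $\cA$ are fixed, and constants may depend on them. Let $p\in\Omega$ be random, with independent uniformly distributed blocks. Stopping is now done in whole blocks, and $u_i$ denotes $p$ stopped at $2^{-i}$. Given an integer $L$, call $\zeta\in\Xi$ \emph{$n$-good} if, with probability at least $1-2J^{-n}$, the points $\pi(pv.\zeta)$, $v\in\cA^n$, lie in distinct dyadic cubes of side $2^{-Ln}$.

\begin{lem}\label{L5}
There is $L>\chi_*$ such that for all large $n$, all $i\ge i(n)$ and all $\xi\in\Xi$, the future $u_i\xi$ is $n$-good with probability at least $1/2$.
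\end{lem}

\begin{proof}
Let $v\in\cA^j$ and let $i$ be large. If $u_i=vu$, then $\lambda(u)\asymp2^{-i}/\lambda(v)$, and a past has boundedly many suffixes $u$ of this size. So $u_i$ begins with the blocks of $v$ with probability at most $CJ^{-j}$. Since $\cA$ is suffix-free, a word has at most one decomposition into blocks. Hence at most $l$ elements of $\cA^j$ are prefixes of a given word of length $l$. It follows that $u_i\xi$ lies in a given cylinder of length $l$ with probability at most $ClJ^{-l/q}$, where $q$ is the maximal length of a block.

Fix $p'\in\Omega$ and distinct $v,v'\in\cA^n$, with longest common suffix $u\in\cA^*$. Suppose that $\pi(p'v.\zeta)$ and $\pi(p'v'.\zeta)$ lie in one cube of side $2^{-Ln}$. By \eqref{D1}, $u\zeta$ lies in a set as in Lemma \ref{L4}, with $\eta=C2^{-(L-\chi_*)n}$. So $\zeta$ lies in one of $C$ cylinders of length at least $(c(L-\chi_*)-q)n-C$. If $L$ is large, this has probability at most $J^{-3n}$ for $\zeta=u_i\xi$. Now sum over the pairs $v,v'$, integrate over $p'$, and apply Markov's inequality.
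\end{proof}

Next we linearise. For $\xi\in\Xi$ let $x=\pi(p^0.\xi)$ and $y=\pi(p.\xi)$. By \eqref{D3}, the vectors
\[
\big(Df^n_s(x)\,\iota(p^0.\xi)\big)^{-1}P_{f^nx}(f^ny-f^nx)\in\R^d
\]
converge, with error $O(|Df^n_s(x)|)$. Their limit $\Theta(p,\xi)$ is therefore continuous on the compact set $\Omega\times\Xi$. By \eqref{D1}, for fixed $\xi$ it is a uniformly bi-Lipschitz function of $\pi(p.\xi)$. For $v\in\cA^*$ we obtain
\begin{equation}\label{lin}
Y(p,v,\xi):=\pi(pv.\xi)-\pi(p^0v.\xi)=B(v,\xi)\,\Theta(p,v\xi)+O(\lambda(v)^2).
\end{equation}

\begin{lem}\label{L6}
Let $\vp>0$. For all large $n$ and all $\xi\in\Xi$, the set $\cA^n$ splits into $O_\vp(n^2)$ classes with the following property. If $v$ and $v'$ lie in one class, then $\lambda(v)\le2\lambda(v')$ and
\[
|Y(p,uv,\xi)-Y(p,uv',\xi)|\le\vp\lambda(uv)\qquad\text{for all }p\in\Omega,\ u\in\cA^* .
\]
\end{lem}

\begin{proof}
Let $l$ be large. Write $B(uv,\xi)=B''B'$, where $B'$ collects the factors belonging to $u$ and to the first $l$ letters of $v$. Up to relative errors $O(\theta^l)$, the factor $B'$ depends only on $u$ and the first $2l$ letters of $v$, and $B''$ does not depend on $u$.

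Classify $v$ by its first $2l$ letters, by $\lfloor\log\lambda(v)\rfloor$, and by $B''$ for empty $u$, up to relative error $\theta^l$. Since $C^{-n}\le\|B''\|\le C$, there are $O_l(n^2)$ classes. The claim follows from \eqref{lin} and the uniform continuity of $\Theta$.
\end{proof}

For a random vector $X$, let $[X]_i$ be the dyadic cube of side $2^{-i}$ containing it. Put
\[
H_i(X):=H([X]_i),\qquad H_{i,m}(X):=H([X]_{i+m}\,|\,[X]_i),
\]
and use the same notation with further conditioning. Recall that $H_i$ changes by $O(1)$ under uniformly bi-Lipschitz maps and under perturbations of size $O(2^{-i})$. Below, terms $O(1)$ do not depend on any of the scales. Define
\[
X_\xi:=\pi(p.\xi),\qquad \alpha_m:=\inf_{\xi\in\Xi}H_m(X_\xi).
\]
Given $u_i$, the vector $X_\xi$ is distributed as a bi-Lipschitz image of $X_{u_i\xi}$ scaled by $2^{-i}$. Conditioning lowers entropy, so
\begin{equation}\label{super}
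H_{i,m}(X_\xi)\ge\mathbb E\,H_m(X_{u_i\xi})-O(1)\ge\alpha_m-O(1).
\end{equation}
Thus $\alpha_{i+m}\ge\alpha_i+\alpha_m-O(1)$. Hence $\alpha:=\lim\alpha_m/m$ exists, and $\alpha_m\le\alpha m+O(1)$. Lemma \ref{L3} gives $\alpha\le t_F$.

Let $\cM$ be the class of random vectors $2^jY(p,v,\xi)$ with $c_1\le2^j\lambda(v)\le1$. Here $c_1>0$ is chosen so that prefixing one block multiplies $\lambda$ by at least $c_1$. These vectors are uniformly bounded. The proof of \eqref{super} gives
\begin{equation}\label{superM}
H_{i,m}(Y)\ge\alpha_m-O(1)\qquad(Y\in\cM,\ i\ge0).
\end{equation}
For a subspace $V\subset\R^N$, let $\Pi_V$ be the orthogonal projection onto $V^\perp$.

\begin{lem}\label{L7}
There is $\tau>0$ such that for all large $\ell$, all $i\ge i_0(\ell)$, all $Y\in\cM$ and all $V\ne0$,
\[
\ell\dim V+H([\Pi_VY]_{i+\ell}\,|\,[Y]_i)\ge(\alpha+\tau)\ell .
\]
\end{lem}

\begin{proof}
This is clear if $\dim V>\alpha$. So only the rotation case with $\dim V=1$ remains. Let $Y=2^jY(p,v,\xi)$. Write $p=p'ua$, where $a$ is the last block and $u$ is obtained by stopping the rest at $2^{-i}$. Then $p'$, $u$ and $a$ are independent. By \eqref{lin} and the continuity of $\Theta$, given $(u,a)$ and for $i\ge i_0(\ell)$ we have
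\[
Y=\mathrm{const}+2^jB(uav,\xi)\,\Theta(p',u\xi^*)+O(2^{-i-\ell}).
\]
Here $\|2^jB(uav,\xi)\|\asymp2^{-i}$ and $H_\ell(\Theta(p',u\xi^*))\ge\alpha_\ell-O(1)$. Let $h(u,a)$ be the entropy of $[\Pi_VY]_{i+\ell}$ given $(u,a)$. The projection forgets one coordinate, so $h(u,a)\ge\alpha_\ell-\ell-O(1)$.

Choose a unit vector $e\in V^\perp$ in the image of $\iota(p^0ua_1v.\xi)$. This frame is $O(\theta^P)$-close to $\iota(p^0ua_2v.\xi)$. By our choice of \eqref{rot}, the two real functionals $\langle e,B(ua_1v,\xi)\,\cdot\,\rangle$ and $\langle e,B(ua_2v,\xi)\,\cdot\,\rangle$ on $\mathbb C$ therefore have kernels at an angle bounded below. Together they determine $\Theta$, and so
\[
h(u,a_1)+h(u,a_2)\ge\alpha_\ell-O(1).
\]
The conditional entropy in the lemma is at least $\mathbb E\,h(u,a)-O(1)$. This is at least $\alpha_\ell-\ell+(2\ell-\alpha_\ell)/J-O(1)$. Since $\alpha<2$, the lemma follows.
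\end{proof}

A \emph{level-$i$ component} of $Y$ is obtained by choosing a dyadic cube of side $2^{-i}$ according to the law of $Y$, conditioning on it, and rescaling it to the unit cube. The following is \cite[Theorem 2.8]{H2}.

\begin{inv}
Let $R,\vp>0$ and let $\ell$ be large. There is $\delta_0>0$ such that the following holds for all large $m$. Let $T,Y\in[-R,R]^N$ be independent, with $H_m(T+Y)<H_m(Y)+\delta_0m$. Then there are subspaces $V_0,\dots,V_m$ of $\R^N$ such that, for uniformly random $i\in\{0,\dots,m\}$ and random level-$i$ components $T',Y'$, with probability greater than $1-\vp$:
\begin{itemize}
\item $H_\ell(Y')\ge H_\ell(\Pi_{V_i}Y')+(\dim V_i-\vp)\ell$, and
\item the law of $T'$ gives mass at least $1-\vp$ to the $\vp$-neighbourhood of a translate of $V_i$.
\end{itemize}
\end{inv}

\begin{lem}\label{L8}
For each $\gamma>0$ there is $\delta\in(0,1)$ such that, for all large $m$, all $Y\in\cM$ and all $T\in[0,1]^N$ independent of $Y$,
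\[
H_m(T+Y)\ge\alpha_m+\delta\,(H_m(T)-\gamma m)-O(1).
\]
\end{lem}

\begin{proof}
We always have $H_m(T+Y)\ge H_m(Y)-O(1)\ge\alpha_m-O(1)$ and $H_m(T)\le Nm+O(1)$. So we may assume that $H_m(T)\ge\gamma m$, and it suffices to gain a fixed multiple of $m$ over $\alpha_m$. Fix $\vp$ small and then $\ell$ large. If $H_m(T+Y)\ge H_m(Y)+\delta_0m$, we are done. Otherwise take the subspaces $V_i$, and let $\varrho$ be the proportion of indices with $V_i\neq0$.

For a bounded random vector $Z$, telescoping gives $H_m(Z)=\frac1l\sum_{i\le m}H_{i,l}(Z)+O(l)$. Apply this to $T$ with $l=\lfloor\log(1/\vp)\rfloor$. A component with mass $1-\vp$ in an $\vp$-ball has $H_l=O(1)$. So $\gamma\le N\varrho+O(\vp+1/l)+o(1)$, and hence $\varrho\ge\gamma/2N$.

Now apply the identity to $Y$ with $l=\ell$. Use Lemma \ref{L7} where $V_i\ne0$, and \eqref{superM} elsewhere. This gives
\[
H_m(Y)/m\ge\alpha+\varrho\tau-O(\vp)-o(1)\ge\alpha+\gamma\tau/4N,
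\]
which provides the required gain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\alpha\le t_F$, it suffices for \eqref{goal} to exclude that
\[
\gamma:=(\log J-\alpha\chi_*)/2L>0 .
\]
Take $\delta$ from Lemma \ref{L8}. Fix a large $m$, let $n$ be much larger, and let $\zeta$ be $n$-good. Let $v$ be uniform in $\cA^n$ and independent of $p$. Then $X:=\pi(pv.\zeta)$ has the law of $X_\zeta$. Let $Z$ be the class of $v$ from Lemma \ref{L6} with $\vp=2^{-m}$, and let $v_Z$ be a fixed member of that class. Since $\zeta$ is $n$-good and $H(Z)=o(n)$,
\begin{equation}\label{sep}
H_{Ln}(X\,|\,p,Z)\ge n\log J-o(n).
\end{equation}

Let $i\ge i_1:=\lceil\chi_*n\rceil$. Write $p=p'u$, where $u\in\cA^*$ is the shortest suffix with $\lambda(uv_Z)\le2^{-i}$. Then $p'$ is independent of $(u,v)$ and has the law of $p$. By Lemma \ref{L6},
\[
X=S+2^{-i}Y+O(2^{-i-m}),\qquad S:=\pi(p^0uv.\zeta),\quad Y:=2^iY(p',uv_Z,\zeta).
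\]
Condition on $G:=(Z,u,[S]_i)$, and let $T:=2^iS\bmod1$. Under this conditioning $T$ and $Y$ are independent, $Y\in\cM$, and $[X]_i$ takes boundedly many values. Therefore
\[
H_{i,m}(X)\ge H_m(T+Y\,|\,G)-O(1).
\]
On the other hand, $Y$ is a function of $(p,Z)$, and given $Z$ the variables $v$ and $p$ are independent. Therefore
\[
H_{i,m}(X\,|\,p,Z)=H_{i,m}(S\,|\,u,Z)+O(1)=H_m(T\,|\,G)+O(1).
\]
Lemma \ref{L8} now gives
\[
H_{i,m}(X)\ge\alpha_m+\delta\big(H_{i,m}(X\,|\,p,Z)-\gamma m\big)-O(1).
\]
Sum this over $i=i_1,i_1+m,\dots$ up to $Ln$, and add the inequality $H_{i_1}(X)\ge(1-\delta)\alpha_{i_1}+\delta H_{i_1}(X\,|\,p,Z)$. With \eqref{sep} we obtain
\begin{align*}
H_{Ln}(X_\zeta)&\ge(1-\delta)\alpha\chi_*n+(L-\chi_*)n\,\frac{\alpha_m-O(1)}m+\delta n(\log J-\gamma L)-o(n)\\
&\ge(\alpha+\delta\gamma/2)Ln,
\end{align*}
provided that $m$ and then $n$ are large.

For futures $\zeta$ which are not $n$-good we still have $H_{Ln}(X_\zeta)\ge\alpha Ln-o(n)$. Fix a large $n$. Then \eqref{super} and Lemma \ref{L5} give
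\[
H_{i,Ln}(X_\xi)\ge(\alpha+\delta\gamma/5)Ln\qquad\text{for all }\xi\in\Xi,\ i\ge i(n).
\]
Summing over consecutive ranges of $Ln$ scales yields $\alpha\ge\alpha+\delta\gamma/5$. This contradiction proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The first assertion is Theorem \ref{T2} with $k=\infty$. The second follows from Theorem \ref{T1}(b). The last holds because $\omega\le\Delta$ implies $t_\Delta\le t_\omega$.
\end{proof}

\section{Two examples}

\noindent\textbf{Example 1.}
This example proves Proposition \ref{P1}. Each letter will carry a visible digit and a hidden digit. The hidden digit affects the fibre only if it is followed, at some distance, by a marker and a long run of blanks.

Let $A,L\ge2$ be integers. The alphabet consists of a marker $*$, a blank $\circ$, and the pairs $a=(a',a'')$ of integers with $0\le a'<A$ and $0\le a''<A^L$. For the marker and the blank put $a'=a''=0$. Choose an integer $Q$ such that both $Q$ and $b:=Q^{1/\kappa}$ exceed $A^{L+1}+2$.

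Let $T:\R\to\R$ be a smooth map for which $T^{-1}[0,1]$ consists of disjoint closed intervals of length $1/b$ in $(0,1)$, one for each letter. We require that they are mapped affinely onto $[0,1]$, with alternating orientations. Identify the points of the Cantor set $\bigcap_nT^{-n}[0,1]$ with their itineraries $x=x_0x_1\dots$. Put $m:=\lfloor k(L+1)/\kappa\rfloor+1$ and
\[
\phi(x):=x_0'+A\,x_0''\sum_{n\ge1}Q^{-mn}\,\mathbf 1\{x_n\dots x_{n+Ln}=*\,\circ^{Ln}\}.
\]
The $n$-th term depends on $(L+1)n+1$ letters. So it has a smooth extension to $\R$ with $\mathcal C^k$ norm $O(b^{k(L+1)n}Q^{-mn})$. These norms are summable by the choice of $m$. Hence $\phi$ extends to a bounded $\mathcal C^k$ function on $\R$. Define
\[
f(x,y):=\big(T(x),\,y/Q+\phi(x)\big).
\]
Let $U=(0,1)\times(-R,R)$ with $R$ large. The set $\Lambda=\bigcap_{n\in\mathbb Z}f^n(U)$ lies over the Cantor set, and its fibres are
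\[
\Lambda_x=\Big\{\sum_{n\ge1}Q^{1-n}\phi(x_{-n}\dots x_{-1}x):\ x_{-1},x_{-2},\dots\text{ arbitrary letters}\Big\}.
\]
It is a factor of the full shift, and hence transitive. The map $f$ is c-hyperbolic on $\Lambda$, with vertical stable manifolds, contraction rate $1/Q$ and expansion rate $b$. So $\kappa$ has the prescribed value.

First take $x=*\circ\circ\circ\dots$ and use pasts consisting of pairs only. Then
\[
\phi(x_{-n}\dots x_{-1}x)=x'_{-n}+Ax''_{-n}Q^{-mn}.
\]
So $Q^{-1}\Lambda_x$ contains all numbers $\sum_nd_nQ^{-n}$ with $0\le d_n<A^{L+1}$ if $m+1$ divides $n$, and $0\le d_n<A$ otherwise. Therefore
\[
\dim_H\Lambda_x\ge\Big(1+\frac L{m+1}\Big)\frac{\log A}{\log Q}.
\]

Now let $\tilde x$ contain no blank, and consider any past of it. Call a position $-j$ \emph{active} if, for some $n\ge1$, the word $*\,\circ^{Ln}$ starts at $-j+n$. Such a word lies entirely in the past. A marker followed by exactly $z$ blanks activates at most $z/L$ positions.

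The sum of the first $l$ terms of the series is determined by $x_{-l}\dots x_{-1}$ with the hidden digits erased, together with the hidden digits at the active positions. If the erased word has $z$ blanks, these digits can be chosen in at most $(A^L)^{z/L}=A^z$ ways. So the sum takes at most $(A+1+A)^l$ values. The remainder of the series is $O(Q^{-l})$. Therefore
\[
\overline{\dim}_B\Lambda_{\tilde x}\le\frac{\log(2A+1)}{\log Q}<1 .
\]

The quotient of the two bounds tends to $1+\kappa/k$ as $A,L\to\infty$. Each fibre is a finite union of slices $W(\cdot)$, so we obtain the two points required in Proposition \ref{P1}. Finally, Theorem \ref{T1} and the two bounds give $0<t_F=t_\Delta<1$. \hfill$\Box$

\medskip

\noindent\textbf{Example 2.}
Let $f(x,y)=(bx,\gamma y+\phi(x))$ on $\R/\mathbb Z\times\R$, where $b\ge2$ is an integer, $0<\gamma<1$, and $\phi$ is any $\mathcal C^\infty$ function. The attractor is a basic set satisfying (i). By Corollary \ref{C1}, all its vertical fibres have Hausdorff and box dimension $t_F$, whatever the overlaps are. If $b\gamma<1$, then $t_F\le\log b/\log(1/\gamma)<1$, and the common dimension is
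\[
\frac1{\log(1/\gamma)}\,\sup_\mu\Big(h_\mu-\int\log\Delta\,d\mu\Big).
\]

\begin{thebibliography}{99}

\bibitem{BHR} B. B\'ar\'any, M. Hochman and A. Rapaport, Hausdorff dimension of planar self-affine sets and measures, Invent. Math. \textbf{216}, 2019, 601--659.

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{FH} D.-J. Feng and H. Hu, Dimension theory of iterated function systems, Comm. Pure Appl. Math. \textbf{62}, 2009, 1435--1500.

\bibitem{H1} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy, Ann. of Math. \textbf{180}, 2014, 773--822.

\bibitem{H2} M. Hochman, On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$, arXiv:1503.09043.

\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, Dimensions of surface repellers and attractors of non-linear planar IFSs, arXiv:2608.30744.

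\bibitem{MM} H. McCluskey and A. Manning, Hausdorff dimension for horseshoes, Ergodic Theory Dynam. Systems \textbf{3}, 1983, 251--260.

\bibitem{MMu} E. Mihailescu and R. B. Munteanu, Local inverse measure-theoretic entropy for endomorphisms, arXiv:2503.06799.

\bibitem{MS} E. Mihailescu and B. Stratmann, Upper estimates for stable dimensions of fractal sets with variable numbers of foldings, arXiv:1301.1827; Int. Math. Res. Not., 2014.

\bibitem{MU08} E. Mihailescu and M. Urba\'nski, Inverse pressure estimates and the independence of stable dimension for non-invertible maps, Canad. J. Math. \textbf{60}, 2008; arXiv:0811.3227.

\bibitem{MU10} E. Mihailescu and M. Urba\'nski, Relations between stable dimension and the preimage counting function on basic sets with overlaps, Bull. London Math. Soc. \textbf{42}, 2010, 15--27.

\bibitem{QXZ} M. Qian, J.-S. Xie and S. Zhu, \emph{Smooth ergodic theory for endomorphisms}, Lecture Notes in Math. 1978, Springer, 2009.

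\bibitem{Re1} H. Ren, A dichotomy for the dimension of SRB measure, arXiv:2208.04576.

\bibitem{Re2} H. Ren, A dichotomy for the dimension of solenoidal attractors on high dimensional space, arXiv:2212.10277.

\bibitem{Ru78} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

\bibitem{Ru89} D. Ruelle, \emph{Elements of differentiable dynamics and bifurcation theory}, Academic Press, 1989.

\bibitem{Ru96} D. Ruelle, Positivity of entropy production in nonequilibrium statistical mechanics, J. Stat. Phys. \textbf{85}, 1996, 1--23.

\bibitem{Shu} L. Shu, Dimension theory for invariant measures of endomorphisms, Comm. Math. Phys. \textbf{298}, 2010, 65--99.

\bibitem{Wu} M. Wu, Projection theorems with countably many exceptions and applications to the exact overlaps conjecture, arXiv:2503.21923.

\bibitem{Y} Y. Yomdin, Volume growth and entropy, Israel J. Math. \textbf{57}, 1987, 285--300.

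\end{thebibliography}
\end{document}
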